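\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Cat}[1]{{\rm CAT}(#1)}
\renewcommand{\d}{{\rm d}}
\newcommand{\fr}{\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitesimal Hilbertianity via distance functions]{Infinitesimal Hilbertianity of locally $\Cat\kappa$-spaces via distance functions}
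\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Di Marino, Gigli, Pasqualetto and Soultanis: the Sobolev space $W^{1,2}$ over a locally $\Cat\kappa$ space is a Hilbert space, for every Radon measure that is finite on bounded sets.

The triangle inequality for angles yields a parallelogram inequality for the descending slopes of two distance functions. Since Lipschitz functions are infima of affine functions of distances, locality and lower semicontinuity carry this inequality over to all Sobolev functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a $\Cat\kappa$ space, geodesic triangles are no thicker than the triangles with the same side lengths in the model surface of curvature $\kappa$. Such a space may branch and may have infinite dimension, but two geodesics leaving the same point always form a well-behaved angle; see \cite{BH99}. To an angle $\theta$ and two lengths $\alpha,\beta>0$ there corresponds a Euclidean parallelogram, whose diagonals satisfy
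\begin{equation}\label{eq:plane}
|\alpha+\beta e^{i\theta}|^2+|\alpha-\beta e^{i\theta}|^2=2\alpha^2+2\beta^2 .
\end{equation}

Following Gigli \cite{Gigli15}, one says that $(\Y,\sfd,\mu)$ is \emph{infinitesimally Hilbertian} when the norm of the Sobolev space $W^{1,2}(\Y,\sfd,\mu)$ obeys the parallelogram law. The purpose of this note is to pass directly from \eqref{eq:plane} to that law, and so to give a short proof of the following result \cite[Theorem 1.1]{DGPS21}.

\begin{theorem}[Di Marino--Gigli--Pasqualetto--Soultanis]\label{main}
Let $(\Y,\sfd)$ be a locally $\Cat\kappa$ space, where $\kappa\in\R$. Then $W^{1,2}(\Y,\sfd,\mu)$ is a Hilbert space for every non-negative, non-zero Radon measure $\mu$ on $\Y$ that is finite on bounded sets.
\end{theorem}

A few comments place the statement and the proof in context.
\begin{itemize}
\item[i)] The space $\Y$ need not be separable, locally compact or complete (see Subsection \ref{se:sob} for the conventions). The proof also allows $\kappa$ to depend on the point.

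\item[ii)] The proof in \cite{DGPS21}, which is the only earlier one we know in this generality, embeds the space of derivations into a measurable bundle of tangent cones. It goes through normal currents, the superposition principle of Paolini and Stepanov \cite{PS13}, velocities of curves, a rigidity property of barycenters, and the duality between derivations and Sobolev functions. None of these is used here. The embedding \cite[Theorem 1.2]{DGPS21} is a result of independent interest, and we do not reprove it.

\item[iii)] Special cases of Theorem \ref{main} are treated in \cite{GP21,DLP20} (Euclidean spaces), \cite{Savare22} (Hilbert spaces) and \cite{KK20} ($\Cat\kappa$ spaces with a curvature-dimension condition). N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS25} obtain the same conclusion when tangents split along blow-ups of curves, and hence under lower curvature bounds. Lytchak and Soultanis \cite{LS26} obtain it for metric surfaces with property (ET).

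\item[iv)] The closest precedent for our method is the work of Fornasier, Savar\'e and Sodini \cite{FSS23}. They show that density in energy of an algebra of Lipschitz functions can be tested on distance functions, and they deduce Hilbertianity when the Lipschitz energy is quadratic on that algebra. We need no such algebra, because we test the parallelogram inequality itself on pairs of distance functions. The approximation by finite minima that we use comes from McShane's formula \cite{McShane34}, and also appears in \cite[Proposition 5.5]{DGPS21}. Our two geometric estimates, one for a sum and one for a difference, are analogous to those made for vector fields in \cite[Corollary 6.4]{DGPS21}.
\end{itemize}

\bigskip

We now outline the argument. Write $\dist_y:=\sfd(\cdot,y)$. The \emph{descending slope} of a real function $h$ on a metric space is
\[
\lip^-h(x):=\varlimsup_{w\to x}\frac{\big(h(x)-h(w)\big)^+}{\sfd(x,w)},
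\]
with value $0$ at isolated points. We say that a metric space has \emph{property} (P) if
\begin{equation}\tag{P}\label{eq:P}
\big(\lip^-(\alpha\,\dist_y+\beta\,\dist_z)(x)\big)^2+\big(\lip^-(\alpha\,\dist_y-\beta\,\dist_z)(x)\big)^2\le 2\alpha^2+2\beta^2
\end{equation}
for all its points $x,y,z$ and all $\alpha,\beta>0$. Restricting a function does not increase its descending slope, so property (P) is inherited by subsets.

In Section \ref{se:cat} we show that small $\Cat\kappa$ spaces have property (P): the two slopes are bounded by the two diagonals in \eqref{eq:plane}, with $\theta$ the angle between $y$ and $z$ at $x$. Theorem \ref{main} then follows from the next criterion, in which curvature plays no role. Both theorems are proved in Section \ref{se:proof}.

\begin{theorem}[A metric criterion for Hilbertianity]\label{main2}
Let $(\X,\sfd)$ be a complete and separable metric space and $\mu$ a non-negative Borel measure on $\X$ that is finite on bounded sets. Suppose that $\mu$ is concentrated on countably many compact sets, each of which has property {\rm(P)} for the induced distance. Then $W^{1,2}(\X,\sfd,\mu)$ is a Hilbert space.
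\end{theorem}

\section{$\Cat\kappa$-spaces and their distance functions}\label{se:cat}

\subsection{Definitions and basic properties}
Let $\M_\kappa$ be the complete, simply connected surface of constant curvature $\kappa$ and let $D_\kappa\in(0,\infty]$ be its diameter. A geodesic space is $\Cat\kappa$ if, in each geodesic triangle of perimeter less than $2D_\kappa$, the distance from a vertex to a point of the opposite side is at most the corresponding distance in the comparison triangle in $\M_\kappa$. A metric space is \emph{locally} $\Cat\kappa$ if each point has a neighbourhood that is $\Cat\kappa$ for the induced distance.

We call a $\Cat\kappa$ space \emph{small} if its diameter is less than $D_\kappa/2$. In a $\Cat\kappa$ space, balls of radius less than $D_\kappa/2$ are convex \cite[Proposition II.1.4]{BH99}. Hence, in a locally $\Cat\kappa$ space, all sufficiently small closed balls around a given point are small $\Cat\kappa$ spaces.

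Let $\Z$ be a small $\Cat\kappa$ space. Any two points $x,y\in\Z$ are joined by a unique geodesic $[x,y]$, which depends continuously on $x$ and $y$ \cite[Proposition II.1.4]{BH99}. For $y,z\neq x$, let $\overline\angle_x(y,z)$ be the angle corresponding to $x$ in the comparison triangle of $x,y,z$ in $\M_\kappa$. By comparison, $\overline\angle_x(p,q)$ does not increase as $p\in[x,y]$ and $q\in[x,z]$ move towards $x$. Its limit is the Alexandrov angle
\begin{equation}\label{eq:angle}
\angle_x(y,z)=\inf\big\{\overline\angle_x(p,q)\ :\ p\in[x,y]\setminus\{x\},\ q\in[x,z]\setminus\{x\}\big\}\in[0,\pi].
\end{equation}
We need four textbook facts, and we recall why they hold.

\begin{lemma}[Angles and distances]\label{le:basic}
Let $\Z$ be a small $\Cat\kappa$ space, $x\in\Z$ and $y,z,w\in\Z\setminus\{x\}$. Then:
\begin{itemize}
\item[i)] $\angle_x(y,z)\le\angle_x(y,w)+\angle_x(w,z)$.
\item[ii)] The function $\dist_y$ is convex along geodesics.
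\item[iii)] The function $x'\mapsto\angle_{x'}(y,z)$ is upper semicontinuous on $\Z\setminus\{y,z\}$.
\item[iv)] If $\gamma$ is the unit speed geodesic from $x$ to $w$, then the right derivative of $t\mapsto\sfd(y,\gamma_t)$ at $0$ equals $-\cos\angle_x(y,w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) holds for Alexandrov angles in every metric space \cite[Proposition I.1.14]{BH99}. Item (ii) follows by comparison, since in $\M_\kappa$ the distance from a point is convex on the ball of radius $D_\kappa/2$ around that point. Item (iii) holds because \eqref{eq:angle} is an infimum of continuous functions of the vertex; see also \cite[Proposition II.3.3]{BH99}.

Item (iv) is the first variation formula \cite[Corollary II.3.6]{BH99}. Indeed, for $p\in[x,y]\setminus\{x\}$, the law of cosines in $\M_\kappa$ and the triangle inequality give
\[
\sup_{t>0}\cos\overline\angle_x(p,\gamma_t)=\lim_{t\downarrow0}\frac{\sfd(p,x)-\sfd(p,\gamma_t)}{t}\le\lim_{t\downarrow0}\frac{\sfd(y,x)-\sfd(y,\gamma_t)}{t},
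\]
with equality for $p=y$. Now take the supremum over $p$ and use \eqref{eq:angle}.
\end{proof}

\subsection{Sums and differences of distance functions}
The next proposition is the only geometric step of the proof.

\begin{proposition}[Parallelogram inequality for distance functions]\label{prop:geom}
Every small $\Cat\kappa$ space $\Z$ has property {\rm(P)}.
\end{proposition}
\begin{proof}
Fix $y,z\in\Z$ and $\alpha,\beta>0$, and put $h_\pm:=\alpha\,\dist_y\pm\beta\,\dist_z$. If $x\in\{y,z\}$, the triangle inequality gives $\lip^-h_+(x)\le|\alpha-\beta|$ and $\lip^-h_-(x)\le\alpha+\beta$, and \eqref{eq:P} follows. For $x\notin\{y,z\}$ set
\[
\theta(x):=\angle_x(y,z),\qquad\qquad\rho_\pm(x):=|\alpha\pm\beta e^{i\theta(x)}|.
\]
By \eqref{eq:plane}, it is enough to show that $\lip^-h_\pm(x)\le\rho_\pm(x)$.

Let $\gamma$ be the unit speed geodesic from $x$ to a point $w\ne x$, and put $\varphi:=\angle_x(y,w)$ and $\psi:=\angle_x(z,w)$. By items (iv) and (i) of Lemma \ref{le:basic},
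\[
(h_\pm\circ\gamma)'(0^+)=-(\alpha\cos\varphi\pm\beta\cos\psi),\qquad\qquad|\varphi-\psi|\le\theta(x)\le\varphi+\psi .
\]

\noindent{\sc The sum.} Choose $\varphi'\in[0,\varphi]$ and $\psi'\in[0,\psi]$ with $\varphi'+\psi'=\theta(x)$. The cosine decreases on $[0,\pi]$, so
\[
\alpha\cos\varphi+\beta\cos\psi\le{\rm Re}\big(\alpha e^{-i\varphi'}+\beta e^{i\psi'}\big)\le\big|\alpha+\beta e^{i(\varphi'+\psi')}\big|=\rho_+(x).
\]
Since $h_+\circ\gamma$ is convex, we get $h_+(x)-h_+(w)\le\rho_+(x)\,\sfd(x,w)$. As $w$ is arbitrary, $\lip^-h_+(x)\le\rho_+(x)$.

\noindent{\sc The difference.} The function $s\mapsto|\alpha-\beta e^{is}|$ increases on $[0,\pi]$, so
\begin{equation}\label{eq:diff}
\big|(h_-\circ\gamma)'(0^+)\big|=\big|{\rm Re}\big(\alpha e^{i\varphi}-\beta e^{i\psi}\big)\big|\le\big|\alpha-\beta e^{i|\varphi-\psi|}\big|\le\rho_-(x).
\end{equation}
This holds for every $x\notin\{y,z\}$ and every unit speed geodesic starting at $x$. The same monotonicity and Lemma \ref{le:basic}(iii) show that $\rho_-$ is upper semicontinuous. Thus, given $L>\rho_-(x)$, there is a ball $B\subset\Z\setminus\{y,z\}$ centred at $x$ on which $\rho_-<L$. If $w\in B$, then $\gamma$ stays in $B$. Applying \eqref{eq:diff} at each point $\gamma_t\neq w$, we see that the right derivative of the Lipschitz function $h_-\circ\gamma$ is everywhere at most $L$ in absolute value. Hence $|h_-(x)-h_-(w)|\le L\,\sfd(x,w)$ for all $w\in B$. Letting $L\downarrow\rho_-(x)$ gives $\lip^-h_-(x)\le\rho_-(x)$.
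\end{proof}

\begin{remark}{\rm
It matters that the slope is one-sided. Let $x$ be the centre of a tripod and let $y,z$ be the tips of two of its legs. Both $\dist_y+\dist_z$ and $\dist_y-\dist_z$ have local Lipschitz constant $2$ at $x$, so the two-sided version of \eqref{eq:P} fails. However, $x$ minimizes the sum, whose descending slope at $x$ is therefore $0$.
\fr}\end{remark}

\section{Metric measure spaces}\label{se:mms}

In this section and the next, $(\X,\sfd)$ is a complete and separable metric space, $\mu$ is a non-negative Borel measure on $\X$ that is finite on bounded sets, and $\mathcal U$ is a countable base of open subsets of $\X$.

\subsection{The Sobolev space}\label{se:sob}
Let $\LIP_{bs}(\X)$ be the space of Lipschitz functions with bounded support, and let $\lip_af(x):=\inf_{r>0}\Lip(f|_{B_r(x)})$ be the asymptotic Lipschitz constant of $f$. The Cheeger energy of $f\in L^2(\mu)$ is
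\begin{equation}\label{eq:ch}
\Ch(f):=\inf\Big\{\varliminf_{n\to\infty}\int(\lip_af_n)^2\,\d\mu\ :\ f_n\in\LIP_{bs}(\X),\ f_n\to f\text{ in }L^2(\mu)\Big\}.
\end{equation}
It is $2$-homogeneous and lower semicontinuous on $L^2(\mu)$. The Sobolev space is the Banach space $W^{1,2}(\X,\sfd,\mu):=\{\Ch<\infty\}$, with norm $\big(\|f\|_{L^2(\mu)}^2+\Ch(f)\big)^{1/2}$. The definitions by upper gradients, test plans or derivations give the same space and the same norm \cite{AGS13,DiMarino14}; see also \cite[Section 7]{DGPS21}. We work only with \eqref{eq:ch}.

Each $f\in W^{1,2}(\X,\sfd,\mu)$ has a \emph{minimal relaxed gradient}, a non-negative function $|Df|\in L^2(\mu)$ with $\Ch(f)=\int|Df|^2\,\d\mu$. We use three of its basic properties, for which see \cite[Section 4]{AGS14}, \cite[Section 4]{ACD15}, or the summary in \cite[Theorem 2.3]{FSS23}.
\begin{itemize}
\item[a)] \emph{Lipschitz bound.} If $f\in\LIP_{bs}(\X)$, then $|Df|\le\lip_af$ $\mu$-a.e.
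\item[b)] \emph{Locality.} If $f,g\in W^{1,2}(\X,\sfd,\mu)$, then $|Df|=|Dg|$ $\mu$-a.e.\ on $\{f=g\}$.
\item[c)] \emph{Closure.} If $f_n\in W^{1,2}(\X,\sfd,\mu)$, $f_n\to f$ in $L^2(\mu)$ and $|Df_n|\to G$ weakly in $L^2(\mu)$, then $f\in W^{1,2}(\X,\sfd,\mu)$ and $|Df|\le G$ $\mu$-a.e.
\end{itemize}
By (c) and weak compactness in $L^2(\mu)$, if $f_n\to f$ in $L^2(\mu)$ and $\sup_n\Ch(f_n)<\infty$, then
\begin{equation}\label{eq:lsc}
\int_E|Df|^2\,\d\mu\le\varliminf_{n\to\infty}\int_E|Df_n|^2\,\d\mu\qquad\text{for every Borel set }E\subset\X.
\end{equation}

Finally, let $(\Y,\sfd)$ be an arbitrary metric space with a Radon measure $\mu$ that is finite on bounded sets. By inner regularity, $\mu$ is concentrated on a countable union of compact sets, and hence on a closed separable set $\Y_0\subset\Y$. One sets $W^{1,2}(\Y,\sfd,\mu):=W^{1,2}(\X,\sfd,\mu)$, where $\X$ is the completion of $\Y_0$. For complete $\Y$ this is the definition in \cite[Section 7]{DGPS21}. Our proof works for every choice of $\Y_0$. In fact, by the extension theorem of \cite{DGP20}, every choice gives the space that one obtains by writing \eqref{eq:ch} directly on $\Y$.

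\subsection{Descending slopes}
It is known that descending slopes of Lipschitz functions bound minimal gradients, since they are upper gradients \cite{AGS14}. We prove the version we need directly from locality, using the decomposition familiar from Stepanov's differentiability theorem.

\begin{lemma}[Descending slopes bound the gradient]\label{le:slope}
Let $h\in\LIP_{bs}(\X)$ and let $A\subset\X$ be compact. Then $|Dh|\le\lip^-(h|_A)$ $\mu$-a.e.\ on $A$.
\end{lemma}
\begin{proof}
For $U\in\mathcal U$ and rational $L>0$, let
\[
S=S_{U,L}:=\big\{x\in A\cap U\ :\ h(x)-h(w)\le L\,\sfd(x,w)\text{ for all }w\in A\cap U\big\}.
\]
This set is closed in $A\cap U$, hence Borel. If $x,w\in S$, the defining inequality holds in both orders, so $h|_S$ is $L$-Lipschitz. Extend $h|_S$ to an $L$-Lipschitz function on $\X$ \cite{McShane34}, and multiply it by a function in $\LIP_{bs}(\X)$ that equals $1$ near $A$. The product agrees with $h$ on $S$ and has asymptotic Lipschitz constant at most $L$ there. By (a) and (b), $|Dh|\le L$ $\mu$-a.e.\ on $S_{U,L}$.

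There are only countably many pairs $(U,L)$, and each $x\in A$ with $\lip^-(h|_A)(x)<L$ belongs to $S_{U,L}$ for some $U$. The claim follows.
\end{proof}

\section{Proof of the main result}\label{se:proof}

We first extend \eqref{eq:P} from distance functions to Lipschitz functions.

\begin{proposition}[From distance functions to Lipschitz functions]\label{prop:lip}
Let $K\subset\X$ be a compact set with property {\rm(P)}. Let $f,g\in\LIP_{bs}(\X)$ and $\alpha,\beta>0$ be such that $f|_K$ is $\alpha$-Lipschitz and $g|_K$ is $\beta$-Lipschitz. Then
\begin{equation}\label{eq:const}
|D(f+g)|^2+|D(f-g)|^2\le2\alpha^2+2\beta^2\qquad\mu\text{-a.e.\ on }K.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $K\ne\emptyset$. Take a dense sequence $(y_j)$ in $K$ and a function $\chi\in\LIP_{bs}(\X)$ equal to $1$ on $K$, and set
\[
f_n:=\chi\cdot\min_{j\le n}\big(f(y_j)+\alpha\,\dist_{y_j}\big),\qquad\qquad g_n:=\chi\cdot\min_{k\le n}\big(g(y_k)+\beta\,\dist_{y_k}\big).
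\]
For fixed $n$, the set $K$ is covered by the finitely many compact sets
\[
A_{jk}:=K\cap\big\{f_n=f(y_j)+\alpha\,\dist_{y_j}\big\}\cap\big\{g_n=g(y_k)+\beta\,\dist_{y_k}\big\},\qquad j,k\le n.
\]
On $A_{jk}$ the function $f_n\pm g_n$ differs from $\alpha\,\dist_{y_j}\pm\beta\,\dist_{y_k}$ by a constant. Hence Lemma \ref{le:slope} gives
\[
|D(f_n\pm g_n)|\le\lip^-\big((\alpha\,\dist_{y_j}\pm\beta\,\dist_{y_k})|_K\big)\qquad\mu\text{-a.e.\ on }A_{jk}.
\]
Since $K$ has property (P), the pair $f_n,g_n$ satisfies \eqref{eq:const}.

The two minima above are non-increasing in $n$, uniformly bounded below and uniformly Lipschitz. Thus $f_n$ and $g_n$ are uniformly bounded, uniformly Lipschitz and supported in a fixed bounded set, and they converge pointwise and in $L^2(\mu)$ to some $\tilde f,\tilde g\in\LIP_{bs}(\X)$. The Lipschitz bounds on $f|_K$ and $g|_K$ and the density of $(y_j)$ give $\tilde f=f$ and $\tilde g=g$ on $K$. By locality and \eqref{eq:lsc}, for every Borel set $E\subset K$ we obtain
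\[
\begin{split}
\int_E|D(f+g)|^2+|D(f-g)|^2\,\d\mu&=\int_E|D(\tilde f+\tilde g)|^2+|D(\tilde f-\tilde g)|^2\,\d\mu\\
&\le\varliminf_{n\to\infty}\int_E|D(f_n+g_n)|^2+|D(f_n-g_n)|^2\,\d\mu\le(2\alpha^2+2\beta^2)\,\mu(E).
\end{split}
\]
This proves \eqref{eq:const}.
\end{proof}

It remains to localize and then to relax, as is usual in this subject (cf.\ \cite{GP21,DLP20}).

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(K_m)$ be the compact sets in the statement and let $f,g\in\LIP_{bs}(\X)$. Apply Proposition \ref{prop:lip} to $K_m\cap\overline U$, for all $m\in\N$, all $U\in\mathcal U$ and all rational $\alpha>\Lip(f|_{\overline U})$ and $\beta>\Lip(g|_{\overline U})$. There are countably many such choices. For a given $x\in K_m$, we can take $U\ni x$ so small that $\alpha$ and $\beta$ may be chosen as close as we wish to $\lip_af(x)$ and $\lip_ag(x)$. Therefore
\[
|D(f+g)|^2+|D(f-g)|^2\le2(\lip_af)^2+2(\lip_ag)^2\qquad\mu\text{-a.e.},
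\]
and integration gives
\begin{equation}\label{eq:int}
\Ch(f+g)+\Ch(f-g)\le2\int(\lip_af)^2\,\d\mu+2\int(\lip_ag)^2\,\d\mu .
\end{equation}

Now let $f,g\in W^{1,2}(\X,\sfd,\mu)$. By \eqref{eq:ch} there are $f_n,g_n\in\LIP_{bs}(\X)$ converging to $f,g$ in $L^2(\mu)$, with $\int(\lip_af_n)^2\,\d\mu\to\Ch(f)$ and $\int(\lip_ag_n)^2\,\d\mu\to\Ch(g)$. Writing \eqref{eq:int} for $f_n,g_n$ and using the lower semicontinuity of $\Ch$, we get
\[
\Ch(f+g)+\Ch(f-g)\le2\,\Ch(f)+2\,\Ch(g).
\]
The same inequality for the pair $f+g$, $f-g$ is the reverse one, by $2$-homogeneity. Hence $\Ch$ satisfies the parallelogram law, and so does the squared norm of $W^{1,2}(\X,\sfd,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Y_0$ and its completion $\X$ be as at the end of Subsection \ref{se:sob}. The measure $\mu$ is concentrated on countably many compact subsets of $\Y_0$. Each of them is covered by finitely many closed balls of $\Y$ that are small $\Cat\kappa$ spaces. Intersecting with these balls, we find that $\mu$ is concentrated on countably many compact sets, each contained in a small $\Cat\kappa$ space. These sets have property (P) by Proposition \ref{prop:geom}, and they are compact subsets of $\X$ as well. By Theorem \ref{main2}, $W^{1,2}(\Y,\sfd,\mu)=W^{1,2}(\X,\sfd,\mu)$ is a Hilbert space.
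\end{proof}

\end{document}
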